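\documentclass[10pt,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corol*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\cE}{\mathscr{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\Bbbk}
\newcommand{\ts}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\fsl}{\mathfrak{sl}_2}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\numberwithin{equation}{section}

\begin{document}

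\title[Almost Ulrich bundles of singly exponential rank]
{Almost Ulrich bundles of singly exponential rank on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, every smooth hypersurface of degree $d$
in $\PP^n$ carries an ACM bundle that has at least $1-\eps$ times the maximal
number of generators and has rank at most $d^{4(n+1)^3d^5/\eps}$. The exponent
is a polynomial in $n$, $d$ and $1/\eps$, whereas for the Ulrich bundles of
Backelin and Herzog it grows like the number of monomials of degree $d$.
Exponential growth in $n$ cannot be avoided.

The upper bound extends to complete intersections, both projective and local.
It comes from a matrix $d$-th root of an arbitrary form which is linear outside
a small fraction of its rows and columns.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^n$ be a smooth variety of positive dimension and degree $d_X$
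over an algebraically closed field $\bk$ of characteristic zero. An ACM
(arithmetically Cohen-Macaulay) bundle $\cE$ on $X$ is \emph{initialized} if it
has sections while $\cE(-1)$ has none. In this case:
\[
\hh^0(X,\cE)\le d_X\rk(\cE),
\]
and $\cE$ is an \emph{Ulrich bundle} when equality holds.

These bundles largely govern the Cohen-Macaulay representation type of $X$.
On a rational normal surface scroll, Faenzi and Malaspina \cite{FM} showed that
all of them are extensions of copies of two line bundles. On quartic scrolls they
account for every continuous family of ACM bundles. Nearly all other ACM
varieties are of wild type \cite{FP}, so a classification is not to be expected.
What remains is the question of Eisenbud, Schreyer and Weyman \cite{ESW}: does $X$
have an Ulrich bundle, and how small can its rank be?

Existence can fail \cite{Anghel}. It holds for complete intersections, by a
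construction that starts from hypersurfaces.

\begin{thm*}[cf. \cite{BH,HUB}]
If the equation of a smooth hypersurface of degree $d$ is a sum of $m$ products
of linear forms, then the hypersurface has an Ulrich bundle of rank at most
$d^{m}$.
\end{thm*}

Counting parameters, one sees that a general form needs
$m\ge\binom{n+d}{d}/(dn+1)$ products. For fixed $d$, the logarithm of this bound
therefore has order at least $n^{d-1}$. When $d$ is comparable with $n$, the
bound is doubly exponential.

The lower bounds are far smaller. Buchweitz, Greuel and Schreyer \cite{BGS}
predicted that the rank is at least $2^{\lfloor n/2\rfloor-1}$. A bound linear
in $n$ is proved in \cite{LRT}. Dhillon, Ramanathan and Visscher \cite{DRV}
found a divisor of the rank that is exponential in $n$ for each fixed $d$.
We refer to \cite{BES,Beauville} for more on this problem, which goes under the
name of \emph{Ulrich complexity}.

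Our main result is that the singly exponential scale is the correct one, once
an arbitrarily small loss in the number of generators is allowed.

\begin{main}\label{main-bundles}
Let $X\subset\PP^n$ be a smooth complete intersection of positive dimension,
cut out by $c$ forms whose degrees lie between $2$ and $d$.
\begin{enumerate}[(i)]
\item\label{upper} For any $0<\eps<1$ there is an initialized ACM bundle $\cE$
on $X$ with:
\[
\hh^0(X,\cE)\ge(1-\eps)\,d_X\rk(\cE),\qquad
d_X\rk(\cE)\le d^{\,4c^2(n+1)^3d^5/\eps}.
\]
\item\label{lower} Assume that $X$ is a hypersurface of degree $d$, and let $p$
be a prime divisor of $d$. Then any initialized ACM bundle $\cE$ with
$\hh^0(X,\cE)>\frac12 d\rk(\cE)$ satisfies:
\[
d\rk(\cE)\ge p^{(n-1)/(2p-2)}.
\]
\end{enumerate}
\end{main}

So, for hypersurfaces of fixed degree and fixed $\eps<1/2$, the logarithm of the
least rank lies between a linear and a cubic function of $n$. For $d\ge5$ this
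is of smaller order than what \cite{BH,HUB} give. The method does not reach
$\eps=0$: we do not prove a singly exponential bound for Ulrich bundles
themselves, cf. Remark \ref{limit}.

Modules whose number of generators approaches their multiplicity are the basis of
the theory of lim Ulrich sequences, where they replace Ulrich modules in several
applications \cite{Ma,IMW}. The constructions given there use the Frobenius map.
Ours works in characteristic zero, and applies to local rings too. Write $\mu$
for the minimal number of generators and $\mult$ for the multiplicity.

\begin{corol*}
Let $Q$ be a regular local $\bk$-algebra of dimension $n+1\ge2$, and let
$R=Q/(f_1,\dots,f_c)$ for a regular sequence of orders
$2\le d_1,\dots,d_c\le d$. Assume $\mult(R)=d_1\cdots d_c$, which always holds
if $c=1$. Then, for any $0<\eps<1$, there is a non-zero maximal Cohen-Macaulay
$R$-module $E$ with:
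\[
\mu(E)\ge(1-\eps)\mult(E),\qquad \mult(E)\le d^{\,4c^2(n+1)^3d^5/\eps}.
\]
\end{corol*}

Both existence statements follow from a result on matrices. Let $K$ be any
non-zero commutative $\bk$-algebra and set $S=K[x_0,\dots,x_n]$, with $K$ in
degree zero. A \emph{root} of a form $f\in S_d$ is a homogeneous matrix:
\[
T:\bigoplus_{i=1}^sS(-a_i-1)\to\bigoplus_{i=1}^sS(-a_i),\qquad
T^d=f\cdot\id,
\]
where $s\ge1$ and all $a_i\ge0$. We call $s$ the \emph{size} of the root. Its
\emph{defect} is the proportion of indices $i$ with $a_i\ne0$. A root of defect
zero is a matrix of linear forms, that is, a representation of the generalized
Clifford algebra of $f$.

\begin{main}\label{main-roots}
Let $n\ge1$, $d\ge2$ and $0<\eps<1$. Then every $f\in S_d$ has a root of defect
at most $\eps$ and size at most $d^{\,4(n+1)^3d^5/\eps}$.
\end{main}

One can also keep all entries linear and let the matrices be slightly
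rectangular. In this case the exponent is linear in $n$.

\begin{main}\label{main-square}
Let $n\ge1$, $d\ge2$ and $0<\eps<1$. For every $f\in S_d$ there are an integer
$r$ with $1\le r\le(d+1)^{14(n+1)d^3/\eps}$ and matrices of linear forms
$L_1,\dots,L_d$ such that:
\[
L_d\cdots L_1=f\cdot I_r,
\]
and the numbers of rows and columns of each $L_i$ lie between $r$ and
$(1+\eps)r$.
\end{main}

The construction has three stages. First, an identity in the Weyl algebra
factors a given form into linear matrices whose sizes differ by a bounded ratio.
Next, we take a high tensor power of this factorization. It carries an action of
$\fsl$, and on its lowest weight vectors we find a linear matrix that is a root
of the form except at the first few weights. Finally, after multiplying the form
by a variable $x$, we correct the error at the cost of poles along $x=0$. These
poles are removed by rescaling the basis with powers of $x$ that vary slowly
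with the weight.

Some of the ingredients are borrowed. Adding roots that commute up to a root of
unity is classical, cf. \cite{Childs,BH}. Products of rectangular linear
matrices are the algebraic branching programs of \cite{Nisan}. That a Lefschetz
operator on a large tensor power is close to being bijective was used for a
different purpose by Iyengar and Walker \cite{IW}. Our approximate roots are
analogues of the F\o lner subspaces of \cite{Elek}.

The paper is organized as follows. In \S\ref{section roots} we recall how roots
are added and how they give Cohen-Macaulay modules. In \S\ref{section approx} we
construct approximate roots and prove Theorem \ref{main-square}. In
\S\ref{section correction} we make them exact and prove Theorem
\ref{main-roots}. Theorem \ref{main-bundles} and the corollary are proved in
\S\ref{section bundles}.

\section{Matrix roots of forms}\label{section roots}

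In this section we fix our notation and prove two standard lemmas, keeping track
of size and defect.

\subsection{Background}

Vector spaces and unadorned tensor products are over $\bk$. We keep the notation
$S=K[x_0,\dots,x_n]$, with $n\ge1$. The reader interested only in projective
varieties may take $K=\bk$.

\subsubsection{Linear matrices and roots}

Given finite-dimensional vector spaces $U$ and $U'$, a \emph{linear matrix}
$U\to U'$ is an element of $\Hom(U,U')\ts S_1$. We regard it as an $S$-linear map
$U\ts S\to U'\ts S$.

A root of $f\in S_d$ consists of a non-zero finite-dimensional graded vector
space $V=\bigoplus_{j\ge0}V_j$ and an $S$-linear endomorphism $T$ of $V\ts S$,
homogeneous of degree one, with $T^d=f\cdot\id$. Its size is $\dim V$ and its
defect is $1-\dim V_0/\dim V$. Since $T$ raises degrees, we have:
\begin{equation}\label{image}
T(V\ts S)\subset\big(V_0\ts(x_0,\dots,x_n)\big)\oplus\big(V_{>0}\ts S\big).
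\end{equation}

\subsubsection{Arithmetically Cohen-Macaulay bundles}\label{acm}

Let $X\subset\PP^n$ be a smooth complete intersection of positive dimension, with
coordinate ring $\bk[X]$. A vector bundle $\cE$ on $X$ is ACM if
$\HH^i(X,\cE(j))=0$ for all $j\in\Z$ and $0<i<\dim X$.

Sheafification identifies graded maximal Cohen-Macaulay $\bk[X]$-modules with ACM
bundles. Its inverse sends $\cE$ to $E=\bigoplus_j\HH^0(X,\cE(j))$. If $\cE$ is
initialized, the Hilbert series of $E$ is $\Phi(t)/(1-t)^{\dim X+1}$, where
$\Phi$ is the Hilbert series of a general Artinian reduction of $E$. So $\Phi$ is
a polynomial with non-negative integer coefficients, and:
\begin{equation}\label{hvector}
\Phi(0)=\hh^0(X,\cE),\qquad\Phi(1)=\mult(E)=d_X\rk(\cE).
\end{equation}

\subsection{Sums of roots}

Let $\zeta$ be a primitive $e$-th root of unity. If elements $b_1,\dots,b_M$ of
a $\bk$-algebra satisfy $b_jb_i=\zeta b_ib_j$ for all $i<j$, then:
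\begin{equation}\label{qbinomial}
(b_1+\dots+b_M)^e=b_1^e+\dots+b_M^e.
\end{equation}
For $M=2$ this is the vanishing at $\zeta$ of the Gaussian binomial coefficients.
The general case follows by induction, using the pair $b_1$ and $b_2+\dots+b_M$.

\begin{lem}\label{sum}
Suppose that $f,f'\in S_d$ have roots of sizes $s,s'$ and defects
$\delta,\delta'$. Then $f+f'$ has a root of size $dss'$ and defect at most
$\delta+\delta'$.
\end{lem}

\begin{proof}
Let $(V,T)$ and $(V',T')$ be the two roots, and let $\zeta$ be a primitive $d$-th
root of unity. Let $C$ be the cyclic shift on $\bk^d$ and set
$C'=\mathrm{diag}(1,\zeta,\dots,\zeta^{d-1})$, so that $C'C=\zeta CC'$ and
$C^d=C'^d=\id$. By \eqref{qbinomial}, the endomorphism:
\[
T\ts\id\ts C+\id\ts T'\ts C'
\]
of $V\ts V'\ts\bk^d\ts S$ is a root of $f+f'$. Its defect is
$1-(1-\delta)(1-\delta')$.
\end{proof}

\subsection{From roots to Cohen-Macaulay modules}

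Here $Q$ is either a regular local ring or the graded ring $\bk[x_0,\dots,x_n]$.
In the second case all data are homogeneous, and we ignore twists.

\begin{lem}\label{modules}
Let $f_1,\dots,f_c$ be a regular sequence in $Q$ and set $R=Q/(f_1,\dots,f_c)$.
For each $i$, let $T_i$ be a square matrix over $Q$ of size $s_i\ge1$ with
$T_i^{d_i}=f_i\cdot\id$. Then:
\[
E=\coker(T_1)\ts_Q\cdots\ts_Q\coker(T_c)
\]
is a non-zero maximal Cohen-Macaulay $R$-module, and
$\mult(E)=\mult(R)\prod_i(s_i/d_i)$.
\end{lem}

\begin{proof}
Let $E_i$ be the tensor product of the first $i$ cokernels, and set
$R_i=Q/(f_1,\dots,f_i)$. We show by induction that $E_i$ is maximal
Cohen-Macaulay over $R_i$, and that $R_i^{s_1\cdots s_i}$ has a filtration with
$d_1\cdots d_i$ quotients, all isomorphic to $E_i$. For $i=c$ this gives the
lemma, and for $i=0$ there is nothing to prove.

By induction, $f_i$ is a non-zero-divisor on $E_{i-1}$. Hence $T_i$ acts
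injectively on $E_{i-1}^{s_i}$, with cokernel $E_i$. So $E_i$ is annihilated by
$f_i$ and has depth at least $\dim R_{i-1}-1=\dim R_i$.

The images of the powers of $T_i$ filter $(E_{i-1}/f_iE_{i-1})^{s_i}$ with $d_i$
quotients isomorphic to $E_i$. Moreover, the filtration of
$R_{i-1}^{s_1\cdots s_{i-1}}$ induces a filtration of $R_i^{s_1\cdots s_{i-1}}$
with quotients $E_{i-1}/f_iE_{i-1}$, again because $f_i$ is a non-zero-divisor on
$E_{i-1}$. Combining the two filtrations completes the induction.
\end{proof}

\section{Approximate roots via tensor powers}\label{section approx}

Throughout this section we fix an integer $e\ge2$ and a form $h\in S_e$. Our goal
is the following result, where we set $P_{-1}=0$.

\begin{prop}\label{approx}
For any even integer $M\ge2$ there are a non-zero vector space
$P=\bigoplus_{m\ge0}P_m$ with $\dim P\le(e+1)^{2(n+1)M}$ and a linear matrix
$\tau:P\to P$ such that:
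\begin{enumerate}[(i)]
\item\label{band} $\tau(P_m)\subset(P_{m-1}\oplus P_m\oplus P_{m+1})\ts S$ for
all $m\ge0$;
\item\label{exact} $\tau^e(v)=hv$ for all $v\in P_m$ with $m\ge e$;
\item\label{thin} $\dim P_m\le\frac{4e(m+1)}{M}\dim P$ for all $m\ge0$.
\end{enumerate}
\end{prop}

The index $m$ will be a highest weight. It is unrelated to the grading of $S$,
for which all of $P$ has degree zero.

\subsection{A factorization of bounded width}

The obvious factorization of $h$ into linear matrices passes through spaces of
partial derivatives, whose dimensions grow with $n$. If we factor a large scalar
matrix instead, the intermediate spaces need only be four times as large as the
two ends.

\begin{lem}\label{weyl}
There are vector spaces $U_0,\dots,U_e$, with $U_0=U_e$ of dimension $q$, and
linear matrices $A_j:U_{j-1}\to U_j$ such that:
\[
A_e\cdots A_1=h\cdot\id,\qquad \dim U_j\le4q,\qquad 1\le q\le(e+1)^{2n}.
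\]
\end{lem}

\begin{proof}
Let $z_0,\dots,z_n$ be new variables, and write $Z_j=\bk[z_0,\dots,z_n]_j$. On
$S[z_0,\dots,z_n]$ consider the derivation $D=\sum_ix_i\,\partial/\partial z_i$
and the operator $g$ of multiplication by $h(z)$. The $e$-fold commutator of $D$
with $g$ is multiplication by $D^e(h(z))=e!\,h(x)$. Expanding it, we get:
\begin{equation}\label{commutator}
\sum_{l=0}^ec_l\,D^{e-l}gD^l=h(x)\cdot\id,\qquad
c_l=\frac{(-1)^l}{l!\,(e-l)!}.
\end{equation}

Set $U_0=U_e=Z_{ne}$, and $U_j=Z_{ne-j}\oplus Z_{ne+e-j}$ for $0<j<e$. Define:
\[
A_j(a,b)=(Da,\ Db+c_j\,gDa).
\]
For $j=1$ we apply this formula to the pair $(u,c_0gu)$ associated with
$u\in U_0$. For $j=e$ we keep only the second component. Each $A_j$ is linear in
the variables $x_i$. By induction on $j$:
\[
A_j\cdots A_1(u)=\Big(D^ju,\ \sum_{l=0}^jc_l\,D^{j-l}gD^lu\Big),
\]
so \eqref{commutator} gives $A_e\cdots A_1=h\cdot\id$.

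As for dimensions, $q=\binom{n(e+1)}{n}\le(3(e+1))^n\le(e+1)^{2n}$, and:
\[
\frac{\dim Z_{ne+e}}{\dim Z_{ne}}=\prod_{i=1}^n\frac{ne+e+i}{ne+i}
\le\Big(1+\frac1n\Big)^n<3.
\]
Hence $\dim U_j\le q+3q$.
\end{proof}

\subsection{Tensor powers and the action of $\fsl$}\label{tensor}

Set $U=U_0\oplus\dots\oplus U_e$, where $U_0$ and $U_e$ are now distinct
summands. Then:
\begin{equation}\label{dimU}
\dim U\le4eq\le(e+1)^{2(n+1)}.
\end{equation}
Let $A:U\to U$ be the linear matrix that equals $A_j$ on $U_{j-1}$ and vanishes
on $U_e$.

Let $\Theta\in\End(U)$ map $U_0$ identically to $U_e$ and vanish on the other
summands. Let $\Lambda\in\End(U)$ map $U_e$ identically to $U_0$ and vanish on the
other summands. Then $A^e=h\Theta$.

The operators $\Theta$ and $\Lambda$ are the raising and lowering operators of an
action of $\fsl$ on $U$. The summand $U_0$ has weight $-1$, the summand $U_e$ has
weight $1$, and the remaining summands are trivial representations.

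Write $A=A'+A''$, with $A'=A_2+\dots+A_{e-1}$ and $A''=A_1+A_e$. Then $A'$
commutes with $\fsl$. The matrix $A''$ raises weights by one, and it commutes with
$\Theta$ because $\Theta A''=A''\Theta=0$.

Let $\zeta$ be a primitive $e$-th root of unity, and let $J\in\End(U)$ act on
$U_j$ by $\zeta^j$. We have $JA=\zeta AJ$ and $J^e=\id$. Also, $J$ commutes with
$\fsl$, since it is the identity on $U_0\oplus U_e$. On $W=U^{\ts M}$ define:
\[
B=\sum_{i=1}^MJ^{\ts(i-1)}\ts A\ts\id^{\ts(M-i)}.
\]
Define $B'$ and $B''$ in the same way from $A'$ and $A''$, so that $B=B'+B''$.

We let $\fsl$ act diagonally on $W$, and we still write $\Theta$ and $\Lambda$
for its raising and lowering operators. As before, $B'$ commutes with $\fsl$,
while $B''$ commutes with $\Theta$ and raises weights by one. The summands of $B$
satisfy the hypothesis of \eqref{qbinomial}. Therefore, on $W\ts S$:
\begin{equation}\label{Be}
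B^e=h\Theta,\qquad B\Theta=\Theta B.
\end{equation}

\subsection{Proof of Proposition \ref{approx}}

Let $P_m\subset W$ be the space of vectors of weight $-m$ annihilated by
$\Lambda$, and set $P=\bigoplus_mP_m$. The bound on $\dim P$ follows from
\eqref{dimU}. By the representation theory of $\fsl$:
\begin{equation}\label{lefschetz}
W=\bigoplus_{m\ge0}\bigoplus_{l=0}^m\Theta^lP_m.
\end{equation}
Here $\Theta^l$ is injective on $P_m$ for $l\le m$, and zero on $P_m$ for $l>m$.
We will obtain $\tau$ by setting $\Theta=1$ in \eqref{Be}.

\subsubsection{The matrix $\tau$}

Expand $B''$ in a $\bk$-basis of $S_1$. Each non-zero coefficient is a highest
weight vector of weight one in $\End(W)$, so it generates a copy of the standard
representation. By the Clebsch-Gordan rule, it maps the isotypic component of $W$
of highest weight $m$ into the sum of those of highest weights $m-1$ and $m+1$.

Let $v\in P_m$. Then $B''v$ has weight $-m+1$, so it lies in
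$(P_{m-1}\oplus\Theta P_{m+1})\ts S_1$. Also, $B'v$ lies in $P_m\ts S_1$. Hence
there are unique linear matrices $\alpha,\beta:P\to P$ such that, for $v\in P_m$:
\begin{equation}\label{alphabeta}
Bv=\alpha(v)+\Theta\beta(v),\qquad
\alpha(v)\in(P_{m-1}\oplus P_m)\ts S_1,\qquad \beta(v)\in P_{m+1}\ts S_1.
\end{equation}
We set $\tau=\alpha+\beta$. Part \eqref{band} is clear.

\subsubsection{The $e$-th power of $\tau$}

For $0\le l\le e$, let $\gamma_l$ be the sum of all words of length $e$ in
$\alpha$ and $\beta$ in which $\beta$ occurs exactly $l$ times. Thus
$\tau^e=\sum_l\gamma_l$. Since $B$ commutes with $\Theta$, iterating
\eqref{alphabeta} and using \eqref{Be} gives, for $v\in P_m$:
\begin{equation}\label{compare}
\sum_{l=0}^e\Theta^l\gamma_l(v)=B^ev=\Theta(hv).
\end{equation}

By \eqref{alphabeta}, the components of $\gamma_l(v)$ lie in spaces
$P_{m'}\ts S$ with $m'\ge m-(e-l)+l$. Suppose $m\ge e$. Then $m'\ge l$, so
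$\Theta^l$ is injective on all these spaces. Likewise $\Theta$ is injective on
$P_m$. Comparing the two sides of \eqref{compare} in the direct sum
\eqref{lefschetz}, we get $\gamma_1(v)=hv$ and $\gamma_l(v)=0$ for $l\ne1$. This
proves part \eqref{exact}.

\subsubsection{The dimension of $P_m$}

Let $w_m$ be the multiplicity of the weight $m$ in $W$. Then
$\dim P_m=w_m-w_{m+2}$, and $\dim P=w_0+w_1\ge w_0$. The character of $U$ is
$\chi(\theta)=\dim U-2q+2q\cos\theta$, so:
\[
w_m=\frac1{2\pi}\int_{-\pi}^{\pi}\chi^M\cos(m\theta)\,d\theta.
\]
We have $\chi^M\ge0$ because $M$ is even. Since
$|\sin((m+1)\theta)|\le(m+1)|\sin\theta|$, we obtain:
\[
\dim P_m=\frac1\pi\int_{-\pi}^{\pi}\chi^M\sin((m+1)\theta)\sin\theta\,d\theta
\le\frac{m+1}\pi\int_{-\pi}^{\pi}\chi^M\sin^2\theta\,d\theta.
\]
The derivative of $\chi^{M+1}\sin\theta$ has integral zero, and $|\chi|\le\dim U$.
Therefore:
\[
2q(M+1)\int_{-\pi}^{\pi}\chi^M\sin^2\theta\,d\theta
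=\int_{-\pi}^{\pi}\chi^{M+1}\cos\theta\,d\theta\le2\pi w_0\dim U.
\]
Together with \eqref{dimU}, these two estimates give
$\dim P_m\le4e(m+1)w_0/(M+1)$. This proves part \eqref{thin}, and the proposition.
\qed

\subsection{Proof of Theorem \ref{main-square}}

Apply Proposition \ref{approx} with $e=d$ and $h=f$. Take for $M$ the least even
integer with $M\ge4d^2(d+1)/\eps$, so that $M\le7d^3/\eps$. Write
$P_{\ge j}=\bigoplus_{m\ge j}P_m$, and set $r=\dim P_{\ge d}$. By part
\eqref{thin}:
\[
\dim P-r\le\frac{2d^2(d+1)}{M}\dim P\le\frac\eps2\dim P.
\]
Hence $r\le\dim P\le(1+\eps)r$, and $r$ satisfies the stated bounds.

By part \eqref{band}, restricting $\tau$ gives linear matrices:
\[
P_{\ge d}\to P_{\ge d-1}\to\dots\to P_{\ge1}\to P.
\]
Let $L_1,\dots,L_{d-1}$ be the first $d-1$ of them. Let $L_d$ be the last one,
followed by the projection of $P$ onto $P_{\ge d}$. Then
$L_d\cdots L_1=f\cdot I_r$ by part \eqref{exact}. \qed

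\section{Correcting an approximate root along a hyperplane}
\label{section correction}

We now pass from an approximate root of $h$ to a true root of $xh$, where $x$ is
one of the variables. Theorem \ref{main-roots} will follow by adding $n+1$ such
roots.

\subsection{Roots of forms with a linear factor}

\begin{prop}\label{block}
Let $d\ge3$ and $e=d-1$. Let $h\in S_e$ and $x\in\{x_0,\dots,x_n\}$. Then, for any
even integer $M\ge2$, the form $xh$ has a root of size at most $d^{2(n+1)M+2}$ and
defect at most $2e^3(e^2+1)/M$.
\end{prop}

\begin{proof}
Let $P$ and $\tau$ be given by Proposition \ref{approx}. Set
$\Delta=h\cdot\id-\tau^e$, so that $\Delta$ vanishes on $P_m$ for $m\ge e$. Let
$\zeta$ be a primitive $e$-th root of unity, and set $S'=S[x^{-1}]$.

\begin{step}
We first write down an exact root over $S'$, in a basis adapted to $\tau$. Let
$t$ be a variable of degree one, and consider the graded module:
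\[
G=P\ts S'[t]/(t^e-h).
\]
The matrix $\tau$ acts on $G$ and commutes with $t$. For $v\in P\ts S'$ and
$0\le i\le e$, define:
\[
v[i]=x^{-i}(t-\tau)(t-\zeta\tau)\cdots(t-\zeta^{i-1}\tau)\,v\in G.
\]
The map $v\mapsto v[i]$ is $S'$-linear and preserves degrees. As a polynomial in
$t$, the element $v[i]$ has leading term $x^{-i}t^iv$. So the elements $v[i]$,
with $v$ in a basis of $P$ and $0\le i\le e-1$, form an $S'$-basis of $G$ of
degree zero.

From the definition and the identity $\prod_{i=0}^{e-1}(t-\zeta^i\tau)=t^e-\tau^e$
we get:
\begin{equation}\label{taction}
t\,v[i]=\zeta^i(\tau v)[i]+x\,v[i+1]\quad\mbox{for $0\le i\le e-1$},\qquad
v[e]=x^{-e}(\Delta v)[0].
\end{equation}

Take $d$ copies of $G$, numbered by $0\le k\le e$. For $y\in G$, write
$y\langle k\rangle$ for the element $y$ placed in the $k$-th copy. Define an
endomorphism $T$ of $G^d$ by:
\[
T(y\langle k\rangle)=(ty)\langle k+1\rangle\quad\mbox{for $k<e$},\qquad
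T(y\langle e\rangle)=(xy)\langle0\rangle.
\]
Then $T$ has degree one and $T^d=xt^e\cdot\id=xh\cdot\id$. In our basis, the only
entries of $T$ with a pole along $x=0$ are those involving $\Delta$.
\end{step}

\begin{step}
We now rescale the basis. For $j\ge0$ set
$\varphi(j)=\max(0,\,e-\lfloor j/e\rfloor)$. This function is non-increasing and
satisfies:
\begin{equation}\label{phi}
\varphi(j)\ge e-1\ \mbox{ for $j<2e$},\qquad
\varphi(j)\le\varphi(j+e)+1,\qquad
\varphi(j)=0\ \mbox{ for $j\ge e^2$}.
\end{equation}
For $m\ge0$, $0\le i\le e-1$ and $0\le k\le e$, put:
\[
a(m,i,k)=\min\big(i,\ \varphi(m+k)\big).
\]
Let $F\subset G^d$ be the $S$-submodule generated by the elements:
\begin{equation}\label{generators}
x^{a(m,i,k)}\,v[i]\langle k\rangle,
\end{equation}
where $v$ runs through a basis of $P_m$. These elements form an $S$-basis of $F$,
and the one displayed has degree $a(m,i,k)\ge0$.
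\end{step}

\begin{step}
We check that $T(F)\subset F$. Fix a generator \eqref{generators} and write
$a=a(m,i,k)$.

If $k=e$, its image is $x^{a+1}v[i]\langle0\rangle$. This lies in $F$, because
$a(m,i,0)\le a(m,i,e)+1$ by the second property in \eqref{phi}.

If $k<e$, then by \eqref{taction} its image is:
\[
\zeta^ix^a(\tau v)[i]\langle k+1\rangle+x^{a+1}v[i+1]\langle k+1\rangle.
\]
The components of $\tau v$ lie in spaces $P_{m'}\ts S$ with $m'\ge m-1$. For such
$m'$ we have $m'+k+1\ge m+k$, hence $a(m',i,k+1)\le a$. So the first term lies in
$F$. For the second term there are three cases.
\begin{itemize}
\item If $i\le e-2$, it lies in $F$ because $a(m,i+1,k+1)\le a+1$.
\item If $i=e-1$ and $m\ge e$, it is zero because $\Delta v=0$.
\item If $i=e-1$ and $m<e$, then $m+k<2e$, so $a=e-1$ by the first property in
\eqref{phi}. The term is then $(\Delta v)[0]\langle k+1\rangle$. It lies in $F$,
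since $\Delta v\in P\ts S$ and $a(m',0,k+1)=0$ for all $m'$.
\end{itemize}
\end{step}

The restriction of $T$ to $F$ is thus a root of $xh$. Its size is
$de\dim P\le d^{2(n+1)M+2}$. By the last property in \eqref{phi}, the generators
\eqref{generators} with $m\ge e^2$ have degree zero. So, by part \eqref{thin} of
Proposition \ref{approx}, the defect is at most:
\[
\sum_{m=0}^{e^2-1}\frac{\dim P_m}{\dim P}
\le\frac{4e}{M}\cdot\frac{e^2(e^2+1)}2=\frac{2e^3(e^2+1)}M.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main-roots}}

Set $N=n+1$ and $e=d-1$. Write $f=x_0h_0+\dots+x_nh_n$ with $h_i\in S_e$.

If $d=2$, then $\left(\begin{smallmatrix}0&x_i\\h_i&0\end{smallmatrix}\right)$ is
a root of $x_ih_i$ of defect zero. Lemma \ref{sum} gives a root of $f$ of defect
zero and size $2^{2N-1}$.

Assume $d\ge3$. Let $M$ be the least even integer with $M\ge2Ne^3(e^2+1)/\eps$. By
Proposition \ref{block}, each $x_ih_i$ has a root of defect at most $\eps/N$ and
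size at most $d^{2NM+2}$. By Lemma \ref{sum}, the form $f$ has a root of defect at
most $\eps$ and size at most $d^{N(2NM+3)}$. Since $d^5\ge e^3(e^2+1)+2$, we have:
\[
2NM+3\le\frac{4N^2e^3(e^2+1)}{\eps}+4N+3\le\frac{4N^2d^5}{\eps}.
\]
This gives the stated bound. \qed

\section{Almost Ulrich bundles on complete intersections}\label{section bundles}

\subsection{Proof of part \eqref{upper} of Theorem \ref{main-bundles} and of the
corollary}

Let $f_1,\dots,f_c$ be the equations of $X$, of degrees $d_1,\dots,d_c$. By
Theorem \ref{main-roots} with $K=\bk$, each $f_i$ has a root $(V^{(i)},T_i)$ of
defect at most $\eps/c$ and size $s_i\le d^{4c(n+1)^3d^5/\eps}$.

Let $E$ be the graded module given by Lemma \ref{modules}. It is maximal
Cohen-Macaulay over $\bk[X]$. Since $d_X=d_1\cdots d_c$, we have:
\begin{equation}\label{multE}
\mult(E)=s_1\cdots s_c\le d^{\,4c^2(n+1)^3d^5/\eps}.
\end{equation}
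The module $E$ vanishes in negative degrees. By \eqref{image}, its part of degree
zero is $V^{(1)}_0\ts\cdots\ts V^{(c)}_0$, whose dimension satisfies:
\begin{equation}\label{gensE}
\prod_{i=1}^c\dim V_0^{(i)}\ge(1-\eps/c)^c\,s_1\cdots s_c\ge(1-\eps)\mult(E).
\end{equation}
By \S\ref{acm}, the sheaf associated with $E$ is the required bundle.

For the corollary, let $y_0,\dots,y_n$ be a regular system of parameters of $Q$.
Each $f_i$ is the value at $(y_0,\dots,y_n)$ of a form of degree $d_i$ in
$Q[x_0,\dots,x_n]$. Apply Theorem \ref{main-roots} to these forms, with $K=Q$ and
defect at most $\eps/c$, and then substitute $y_j$ for $x_j$. We get matrices
$T_i$ over $Q$ with $T_i^{d_i}=f_i\cdot\id$.

Lemma \ref{modules} gives a maximal Cohen-Macaulay $R$-module $E$, which satisfies
\eqref{multE} because $\mult(R)=d_1\cdots d_c$. By \eqref{image}, we have
$\mu(\coker T_i)\ge\dim V_0^{(i)}$. The number of generators is multiplicative
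under tensor products, so \eqref{gensE} gives $\mu(E)\ge(1-\eps)\mult(E)$. \qed

\subsection{Proof of part \eqref{lower} of Theorem \ref{main-bundles}}

We use the integrality of the Euler form of a matrix factorization at a root of
unity. For Ulrich bundles, a divisibility statement of the same kind is proved in
\cite{DRV} by means of $K$-theory.

Let $f$ be the equation of $X$ and take $K=\bk$. Let $E$ and $\Phi$ be associated
with $\cE$ as in \S\ref{acm}. By \cite{Eisenbud}, there are graded free
$S$-modules $F_0$, $F_1$ and maps:
\[
\rho:F_1\to F_0,\qquad\sigma:F_0(-d)\to F_1,\qquad
\rho\sigma=f\cdot\id,\qquad\sigma\rho=f\cdot\id,
\]
with $E=\coker\rho$. Write the Hilbert series of $F_i$ as $u_i(t)/(1-t)^{n+1}$.
Then $u_0-u_1=(1-t)\Phi$.

The endomorphism complex $C$ of this factorization has terms:
\[
C^0=\End_S(F_0)\oplus\End_S(F_1),\qquad
C^1=\Hom_S(F_1,F_0)\oplus\Hom_S(F_0(-d),F_1),
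\]
and $C^{i+2}=C^i(d)$. Its differential is the graded commutator with
$(\rho,\sigma)$. Differentiating the relations $\rho\sigma=f\cdot\id$ and
$\sigma\rho=f\cdot\id$ shows that the partial derivatives of $f$ annihilate the
cohomology of $C$. As $X$ is smooth, each $\HH^i(C)$ has finite length.

Let $I$ be the image of $C^{-1}\to C^0$, and denote Hilbert series by square
brackets. The image of $C^1\to C^2$ is $I(d)$, so:
\[
[C^0]-[C^1]=[\HH^0(C)]-[\HH^1(C)]+(1-t^{-d})[I].
\]
Let $\zeta$ be a primitive complex $p$-th root of unity. The rational function
$[I]$ is regular at $\zeta$, and $\zeta^d=1$. So the value of the right-hand side
at $\zeta$ lies in $\Z[\zeta]$. The value of the left-hand side is:
\[
\frac{|u_0(\zeta)-u_1(\zeta)|^2}{(1-\zeta)^{n+1}}
=\frac{|1-\zeta|^2\,|\Phi(\zeta)|^2}{(1-\zeta)^{n+1}}.
\]

Let $\nu\in\Z$ be the norm of $\Phi(\zeta)$ from $\Q(\zeta)$ to $\Q$. The norm of
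$1-\zeta$ is $p$, so $p^{n-1}$ divides $\nu^2$.

By \eqref{hvector} and our assumption, $\Phi(0)>\Phi(1)/2$. Since $\Phi$ has
non-negative coefficients, it has no zero on the unit circle, and its absolute
value there is at most $\Phi(1)$. Hence $0<|\nu|\le\Phi(1)^{p-1}$, and we conclude:
\[
p^{n-1}\le\Phi(1)^{2p-2}=(d\rk(\cE))^{2p-2}.
\]
The proof of Theorem \ref{main-bundles} is complete. \qed

\begin{rmk}\label{limit}
The defect in Proposition \ref{block} comes entirely from the spaces $P_m$ with
$m<e^2$. Their proportion in $P$ tends to zero as $M$ grows, but they never
vanish, since $U$ contains trivial representations of $\fsl$. For this reason the
construction gives no Ulrich bundles. We leave open whether, in characteristic
zero, every hypersurface of degree $d$ in $\PP^n$ has an Ulrich sheaf whose rank
is at most the exponential of a polynomial in $n$ and $d$.
\end{rmk}

\end{document}
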